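\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\MP}{\mathrm{MP}}
\newcommand{\RS}{\textup{RS}}
\newcommand{\FinRS}{\textup{FinRS}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Mix}{\mathrm{Mix}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Aud}{\mathrm{Aud}}
\newcommand{\home}{\mathit{home}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}

\title{Rational Synthesis against Nash Equilibria\\
in Mean-Payoff Games Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In non-cooperative rational synthesis, a leader commits to a strategy that
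has to serve him well in every Nash equilibrium of the remaining players,
his followers. For mean-payoff games, an algorithm has been known only in
the case of a single follower. We prove that the general problem is
undecidable, even on deterministic turn-based arenas and in pure strategies.
First, the best payoff that the leader can guarantee cannot be approximated,
even if he is confined to finite-state strategies and the arena is fixed.
Second, for unrestricted leaders, three followers suffice for undecidability
and four for inapproximability. On the way, we show that zero-sum games are
undecidable when the objective is an implication from one mean-payoff
threshold to a conjunction of three.
\end{abstract}

\section{Introduction}

A \emph{multiplayer mean-payoff game} takes place on a finite directed graph
whose vertices are divided among the players. The owner of the current vertex
picks an outgoing edge, every edge carries one weight per player, and each
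player wants to maximise the long-run average of her own weights. These games
are a standard model for components that earn and spend resources over an
unbounded period of time.

In \emph{rational synthesis} \cite{FKL10,KPV16}, one player, the
\emph{leader}, stands for the system to be built, and the others, the
\emph{followers}, stand for its environment. The followers are assumed to
learn the leader's strategy and to answer it with a Nash equilibrium. In the
\emph{cooperative} form of the problem, the leader may select this
equilibrium. In the \emph{non-cooperative} form, he has no such influence.
Given a game and a threshold~$c$, we then ask whether the leader has a
strategy that gives him at least~$c$ in every equilibrium of the followers.
We call this problem \RS.

For $\omega$-regular objectives, both forms are decidable for any number of
followers \cite{KPV16,CFGR16}. For mean-payoff objectives, the cooperative
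form is decidable too, because the existence of a pure equilibrium with
prescribed payoff bounds is in NP \cite{UW11}. The non-cooperative form has
been solved only for a single follower, by Filiot, Gentilini and Raskin
\cite{FGR20}. To the best of our knowledge, its decidability for several
followers has been open since.

We answer this question in the negative. First, we construct a fixed arena
with 17 followers on which it is impossible to tell whether the leader can
guarantee payoff~1 with a finite-state strategy or cannot guarantee more
than~0 with any strategy. Second, we show that \RS{} is undecidable for three
followers, and that the same gap between 0 and~1 can be produced with four
followers if the leader may use unbounded memory. The gap results are
insensitive to the details on which definitions in the literature differ,
such as strict thresholds or approximate equilibria. The case of exactly two
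followers is not settled here.

Our starting point is the method by which Ummels and Wojtczak \cite{UW09b}
decide the existence of equilibria with a binary payoff in stochastic games.
They use \emph{threat strategies} to replace the equilibrium condition by a
comparison, at each point of the play, between what a player receives and
what she could enforce against all others. In their setting, the latter
quantity depends only on the vertex and can be computed in advance. Once a
leader has committed to a strategy, it depends on the history, and the leader
has a say in it. An option that a follower has declined thus leaves behind a
number, which constrains the rest of the play. Our first reduction computes
with these numbers. The second uses them to express a zero-sum objective,
which we then show to be undecidable.

\subsubsection*{Related Work}

The closest work is \cite{FGR20}, which shows that for one follower it can be
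decided in NP whether the leader's adversarial Stackelberg value exceeds a
threshold. Balachander, Guha and Raskin \cite{BGR21} study the robustness of
this value, again for one follower. Threats have been used for rational
synthesis with $\omega$-regular objectives by Condurache et al.\
\cite{CFGR16}, and outside options serve as tests on payoffs in the
undecidability proofs of \cite{UW09a,UW11}. Those proofs rely on chance
vertices or on randomised strategies, neither of which is available to us.

Non-cooperative rational synthesis is known to be undecidable for
shortest-path objectives with negative weights \cite{BGR24} and for
$\omega$-automatic preferences \cite{BFGR26}. Neither result covers mean
payoffs. The former is inherited from zero-sum games with a conjunction of
shortest-path objectives, whereas conjunctions of mean-payoff objectives are
decidable \cite{VCDHRR15}.

Velner \cite{Vel15} proved that zero-sum games with arbitrary Boolean
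combinations of mean-payoff thresholds are undecidable. We need the particular
combinations that threats can express, with few dimensions, and so we give a
new construction. It borrows from his the idea of repeating a simulation in
rounds that are long enough to make the past negligible. Storing two counters
in one number goes back to Minsky \cite{Min67}, and letting an opponent
challenge claims about such a number is familiar from weighted timed games
\cite{BBM06}.

\section{Preliminaries}

An \emph{arena} is a finite directed graph with an initial vertex, in which
every vertex has an outgoing edge and belongs to one of finitely many players.
A \emph{history} is a finite path from the initial vertex, and a \emph{play}
is an infinite one. A vertex is \emph{terminal} if its only outgoing edge is a
self-loop. The owner of a vertex with just one outgoing edge is irrelevant.

\subsubsection*{Strategies and payoffs}

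A \emph{strategy} of a player selects an outgoing edge after every history
that ends in one of her vertices. All strategies in this paper are pure. A
strategy is \emph{finite-state} if a finite automaton with output computes it.
One strategy for each player determines a play, the \emph{outcome}.

A \emph{weight function}~$w$ assigns a rational number to each edge. For a
play $\pi=e_1e_2\dots$, let
\[
\MP_w(\pi)=\liminf_{t\to\infty}\frac{w(e_1)+\dots+w(e_t)}{t}\,.
\]
A \emph{game} consists of an arena for the players $0,\dots,k$ and weight
functions $w_0,\dots,w_k$. The \emph{payoff} of player~$i$ is
$\mu_i(\pi)=\MP_{w_i}(\pi)$, and her \emph{loss} is $-\mu_i(\pi)$. Player~0
is the leader, and the others are the followers.

For convenience we allow parallel edges. They can be removed by subdividing
every edge and copying its weights to both halves, which preserves all
payoffs. In our constructions, every weight that is not mentioned is~0.

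\subsubsection*{Undecidable problems}

A \emph{two-counter machine} has instructions that increment a counter,
instructions that branch on whether a counter is zero and decrement it if it
is not, and a halting instruction. Whether such a machine halts when started
with empty counters is complete for the recursively enumerable sets
\cite{Min67}. We also use the following sharp form of the undecidability of
emptiness for probabilistic automata.

\begin{theorem}[Rote {\cite[Theorem~1(b)]{Rot24}}]\label{thm:rote}
There is a family $(M_a)_{a\in\Sigma}$ of six doubly stochastic $7\times 7$
matrices with positive rational entries for which the following is
undecidable: given a rational probability vector $p\in[0,1]^7$, is there a
word $a_1\dots a_T$ with $(pM_{a_1}\cdots M_{a_T})_1>1/7$?
\end{theorem}

We call such a word \emph{accepted}. Since the empty word can be tested
separately, the problem stays undecidable if we require $T\geq1$, as we do
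from now on. Averaging $p$ with the uniform distribution does not change the
set of accepted words, because the matrices are doubly stochastic. Hence we
may also assume that all entries of $p$ are at least $1/14$.

\section{Rational synthesis and its decision problems}

Let $\sigma_0$ be a strategy of the leader and $\eps\geq0$. A tuple of
strategies of the followers is an \emph{$\eps$-equilibrium for $\sigma_0$} if,
with $\sigma_0$ fixed, no follower can raise her payoff by more than $\eps$ by
changing her own strategy. An \emph{equilibrium} is a $0$-equilibrium. The
problem \RS{} is the following:
\begin{quote}
Given a game and a rational number $c$, decide whether the leader has a
strategy $\sigma_0$ such that every equilibrium for $\sigma_0$ gives him a
payoff of at least~$c$.
\end{quote}
Requiring $\sigma_0$ to be finite-state yields the problem \FinRS.

The definition admits several variations. The threshold may be strict. One may
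demand that $\sigma_0$ has an equilibrium, so that the leader cannot succeed
vacuously. Or one may follow \cite{FGR20} and consider the \emph{value}
$\val(\G)$ of a game~$\G$: the supremum, over all $\sigma_0$ and $\eps\geq0$
for which an $\eps$-equilibrium exists, of the infimum of the leader's payoffs
in these $\eps$-equilibria.

To treat the variations together, consider a game in which every play gives
the leader payoff 0 or~1. We call such a game
\begin{itemize}
\item \emph{positive} if there are $\sigma_0$ and $\eps>0$ such that
$\sigma_0$ has an equilibrium and every $\eps$-equilibrium for $\sigma_0$
gives the leader~1;
\item \emph{negative} if every $\sigma_0$ has an equilibrium that gives the
leader~0.
\end{itemize}
With $c=1/2$, every variation accepts the positive games and rejects the
negative ones. Their values are 1 and~0, respectively.
Table~\ref{tab:results} lists our results.

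\begin{table}
\centering
\begin{tabular}{cll}
\toprule
Followers & Question & Status\\
\midrule
$1$ & $\val(\G)>c$? & in NP \cite{FGR20}\\
$\geq3$ & \RS & undecidable (Theorem~\ref{thm:three})\\
$\geq4$ & positive or negative? & undecidable (Theorem~\ref{thm:four})\\
$\geq17$ & the same, for a finite-state leader
  & undecidable (Theorem~\ref{thm:finite})\\
\bottomrule
\end{tabular}
\caption{Non-cooperative rational synthesis in mean-payoff games.}
\label{tab:results}
\end{table}

All our reasoning about equilibria goes through one lemma, which adapts the
threat construction of \cite{UW09b} to the presence of a leader. Fix
$\sigma_0$ and consider only histories and plays that are consistent with it.
Follower~$i$ can \emph{secure} $r$ after a history~$h$ if she has a strategy
such that every play that extends~$h$, and agrees with this strategy from $h$
on, gives her at least~$r$. She can be \emph{held to} $r$ after~$h$ if the
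other followers have strategies, a \emph{threat}, such that every play that
extends~$h$, and agrees with them from $h$ on, gives her at most~$r$. A
\emph{deviation of~$i$} from a play~$\pi$ is a history $he$, where $h$ is a
prefix of $\pi$ that ends in a vertex of~$i$ and $e$ is not the next edge
of~$\pi$.

\begin{lemma}\label{lem:threat}
Let $\pi$ be a play consistent with $\sigma_0$.
\begin{enumerate}
\item If every follower~$i$ can be held to $\mu_i(\pi)$ after each of her
deviations from~$\pi$, then $\pi$ is the outcome of an equilibrium for
$\sigma_0$.
\item If $\pi$ is the outcome of an $\eps$-equilibrium for $\sigma_0$ and
follower~$i$ can secure $r$ after some prefix of~$\pi$, then
$\mu_i(\pi)\geq r-\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
1.\ Let all followers play along $\pi$ while the history is a prefix of~$\pi$.
Any other history consistent with $\sigma_0$ has a unique prefix that is a
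deviation, say of~$i$. From there on, the followers other than~$i$ carry out
the corresponding threat. If $i$ alone changes her strategy, the outcome is
either $\pi$ or an extension of one of her deviations. In both cases she
receives at most $\mu_i(\pi)$.

2.\ She can keep her strategy until the prefix is reached and then switch to
the one that secures~$r$.
\end{proof}

\section{Finite-state leaders}

In this section, we simulate a probabilistic automaton. The leader spells a
word, and the current distribution is stored in the losses that seven
followers could have secured by leaving the game. A stored number cannot be
erased, but it becomes irrelevant when the same follower is offered a smaller
loss. We therefore shrink all numbers in every step and let further followers
keep track of the scale.

\begin{theorem}\label{thm:finite}
From a vector $p$ as in Theorem~\ref{thm:rote}, one can compute a game $\G_p$
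with 17 followers such that:
\begin{enumerate}
\item if some word is accepted, then $\G_p$ is positive, and this is witnessed
by a finite-state strategy;
\item if no word is accepted, then $\G_p$ is negative.
\end{enumerate}
All games $\G_p$ have the same arena and differ only in seven weights.
\end{theorem}

\subsection{Construction of the game}

Let $\gamma$ be the minimum of $1/14$ and all entries of the matrices~$M_a$.
For a word $a_1\dots a_T$ and $0\leq t\leq T$, put
$c^t=\gamma^t\,pM_{a_1}\cdots M_{a_t}$. All entries of
$pM_{a_1}\cdots M_{a_t}$ lie in $[\gamma,1]$, so
\begin{equation}\label{eq:shrink}
1\geq c^0_q\geq c^1_q\geq\dots\geq c^T_q>0\qquad(q=1,\dots,7).
\end{equation}
Moreover, the word is accepted iff
\begin{equation}\label{eq:accept}
\tfrac76\,(c^T_2+\dots+c^T_7)<\gamma^T.
\end{equation}

The game has 14 \emph{state followers} $A_{q,t}$, where $1\leq q\leq7$, and
two \emph{scale followers} $B_t$. In both cases the index $t$ is read
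modulo~2. The last follower is the \emph{referee}, whose weights are all~0. No
follower has a positive weight anywhere, so a follower with loss~0 never gains
by deviating.

Linear forms are evaluated by the following gadget. Let $J$ be a non-empty set
of followers, $i\notin J$ a follower, and $\alpha\in\Q_{>0}^J$. The
\emph{mixer} $\Mix(i,\alpha)$ has two vertices and cannot be left. It is
entered at a vertex of the leader, who can take a self-loop or move to a
vertex of the referee. For each $j\in J$, the referee has an edge back to the
leader's vertex, with weight $-2$ for~$i$ and weight $-2/\alpha_j$ for~$j$.

\begin{lemma}\label{lem:mixer}
For plays that enter $\Mix(i,\alpha)$, let $L_j$ denote the loss of
follower~$j$.
\begin{enumerate}
\item For each rational $f\in[0,1]$, the leader has a finite-state strategy in
the mixer that guarantees $L_i=f$ and $\sum_{j\in J}\alpha_jL_j\geq f$.
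\item For each $c\in\Q_{>0}^J$, the referee has a strategy in the mixer that
guarantees $L_j=c_jL_i/(\alpha\cdot c)$ for all $j\in J$. In particular, if
$J=\{j\}$, then $L_j=L_i/\alpha_j$ on every play.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $n_j(t)$ count the uses of the edge for~$j$ in the first $t$ steps, and
let $n(t)=\sum_j n_j(t)$. Then $L_i=\limsup_t 2n(t)/t$ and
$\alpha_jL_j=\limsup_t 2n_j(t)/t$. In particular,
$\sum_j\alpha_jL_j\geq L_i$. For~1., write $f=g/h$ and let the leader
alternate between $g$ round trips and $2(h-g)$ self-loops. For~2., let the
referee repeat a finite sequence of edges in which the edge for~$j$ has
frequency $\alpha_jc_j/(\alpha\cdot c)$. Then
$n_j(t)=n(t)\,\alpha_jc_j/(\alpha\cdot c)+O(1)$.
\end{proof}

The game proceeds in \emph{stages} $t=0,1,\dots$. Stage~$t$ is a path of nine
vertices, which belong to $A_{1,t},\dots,A_{7,t}$, $B_t$ and the referee, in
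this order. Each of these followers may \emph{pass} or take an \emph{exit}.
After stage~$t$, the leader chooses a letter $a_{t+1}$, which starts stage
$t+1$. If $t\geq1$, he may instead move to the \emph{final mixer}
$\Mix(B_t,\alpha)$, where $J=\{A_{2,t},\dots,A_{7,t}\}$ and all entries of
$\alpha$ are $7/6$. The exits are as follows.
\begin{itemize}
\item The referee's exit always leads to a terminal vertex~$\bot$, where every
state follower has loss~1 and the leader has payoff~1.
\item In stage~0, the exit of $A_{q,0}$ leads to a terminal vertex where she
has loss $p_q$ and the leader has payoff~1. The exit of $B_0$ leads to a
terminal vertex where she has loss~1.
\item In stage $t\geq1$, the exit of $A_{q,t}$ leads to
$\Mix(A_{q,t},\alpha)$, where $J=\{A_{1,t-1},\dots,A_{7,t-1}\}$ and the entry
of $\alpha$ for $A_{r,t-1}$ is $\gamma M_{a_t}(r,q)$. The exit of $B_t$ leads
to $\Mix(B_t,\alpha)$, where $J=\{B_{t-1}\}$ and $\alpha=\gamma$.
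\end{itemize}
A stage $t\geq1$ depends only on $a_t$ and the parity of~$t$, so the arena is
finite. The vector $p$ occurs in just seven weights. The leader receives~1 at
$\bot$ and at the exits of the state followers in stage~0, and he receives~0
on all other plays. Note that the mixer of $A_{q,t}$ satisfies
$\alpha\cdot c^{t-1}=c^t_q$.

\subsection{Correctness}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
1.\ Let $a_1\dots a_T$ be accepted. By \eqref{eq:accept}, there is a rational
$\theta\in(1,2]$ with
\begin{equation}\label{eq:theta}
\theta^{2T+2}\cdot\tfrac76\,(c^T_2+\dots+c^T_7)\leq\gamma^T.
\end{equation}
The leader spells the word and then moves to the final mixer. Inside a mixer,
he plays as in Lemma~\ref{lem:mixer}.1, with
\[
f=\begin{cases}
\theta^tc^t_q&\text{after the exit of $A_{q,t}$ in stage $t$,}\\
(\gamma/\theta)^t&\text{after the exit of $B_t$ in stage $t$,}\\
(\gamma/\theta)^T/\theta&\text{in the final mixer.}
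\end{cases}
\]
These numbers lie in $[0,1]$ since $\theta\gamma\leq1$, and the resulting
strategy $\sigma_0$ is finite-state. The first two formulae also give the
losses at the exits of stage~0. Thus $A_{q,t}$ can secure the loss
$\theta^tc^t_q$ in stage~$t$, for all $0\leq t\leq T$.

A play consistent with $\sigma_0$ that gives the leader~0 is of one of three
kinds.

\emph{It takes the exit of $A_{q,t}$ in a stage $t\geq1$.} Let $L_r$ be the
loss of $A_{r,t-1}$. Then
\[
\sum_r\gamma M_{a_t}(r,q)\,L_r\geq\theta^tc^t_q
=\sum_r\gamma M_{a_t}(r,q)\,\theta^tc^{t-1}_r .
\]
Hence some $A_{r,t-1}$ loses at least $\theta$ times the amount
$\theta^{t-1}c^{t-1}_r$ that she could have secured in stage $t-1$.

\emph{It enters the final mixer.} Let $L_r$ be the loss of $A_{r,T}$. By
\eqref{eq:theta},
\[
\tfrac76\sum_{r\geq2}L_r\geq\gamma^T\theta^{-T-1}
\geq\tfrac76\sum_{r\geq2}\theta^{T+1}c^T_r .
\]
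Hence some $A_{r,T}$ loses at least $\theta$ times the amount that she could
have secured in stage~$T$.

\emph{It takes the exit of $B_t$ in a stage $t\geq0$.} She then loses
$(\gamma/\theta)^t$. Suppose that she passes in stage~$t$ and ever after. She
can then incur a loss only in the mixer of the other scale follower in some
stage $s+1>t$, or in the final mixer, in which case we put $s=T$. Either way,
the loss is $(\gamma/\theta)^s/\theta\leq(\gamma/\theta)^t/\theta$. So again
she loses at least $\theta$ times a positive amount that she could have
secured.

Only finitely many amounts occur in these three cases, and all are positive.
By Lemma~\ref{lem:threat}.2, for sufficiently small $\eps>0$ no such play is
the outcome of an $\eps$-equilibrium. Finally, $\sigma_0$ has an equilibrium,
in which $A_{1,0}$ exits at once. Indeed, she is the only follower with a
loss, and if she passes, the referee can move to~$\bot$ at the end of stage~0,
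which costs her $1\geq p_1$.

\medskip
2.\ Assume that no word is accepted, and let $\sigma_0$ be any strategy of the
leader. Consider the play in which all followers always pass. If it never
enters the final mixer, then all followers have loss~0, and we have found an
equilibrium outcome with payoff~0 for the leader. Otherwise the leader spells
a word $a_1\dots a_T$, which defines the vectors $c^0,\dots,c^T$.

We fix the referee's behaviour in the mixers by Lemma~\ref{lem:mixer}.2, using
the vector $c^{t-1}$ after the exit of a state follower in stage~$t$ and the
vector $c^T$ in the final mixer. Each exit in the stages $0,\dots,T$ now
determines a single play, and so does the final mixer. We call these the
\emph{reference plays}. A follower who takes an exit can be held to her payoff
on its reference play.

Let $\ell_{q,t}$ and $\ell_t$ be the losses of $A_{q,t}$ and $B_t$ on the
reference plays of their own exits in stage~$t$. Thus $\ell_{q,0}=c^0_q$ and
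$\ell_0=1$. Let $\ell_{T+1}$ be $\gamma$ times the loss of $B_T$ on the
reference play of the final mixer. Then $B_t$ loses $\ell_{t+1}/\gamma$ on the
reference play of the exit of $B_{t+1}$ in stage $t+1$ if $t<T$, and on that
of the final mixer if $t=T$.

In each of the following cases, we name a reference play $\pi$ that gives the
leader~0 and satisfies the condition of Lemma~\ref{lem:threat}.1. Only
followers with a non-zero loss on $\pi$ have to be considered.

\emph{Case 1: $\ell_{q,t}\leq c^t_q$ for some $q$ and some $t\geq1$.} Choose
$t$ minimal, and let $\pi$ be the reference play of this exit. On~$\pi$,
follower $A_{q,t}$ loses at most $c^t_q$, and follower $A_{r,t-1}$ loses
$c^{t-1}_r\ell_{q,t}/c^t_q\leq c^{t-1}_r$. For all $r$ and all $s<t$ we have
$\ell_{r,s}\geq c^s_r$. By \eqref{eq:shrink}, none of these followers gains
from an earlier exit. If $A_{q,t}$ passes in stage~$t$, the referee moves
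to~$\bot$ at the end of that stage, and she loses~1.

\emph{Case 2: $\ell_{t+1}\geq\gamma\ell_t$ for some $0\leq t\leq T$.} Choose
$t$ minimal, so that $\ell_0\geq\dots\geq\ell_t$, and let $\pi$ be the
reference play of the exit of $B_t$ in stage~$t$. On~$\pi$, follower $B_t$
loses $\ell_t$, and for $t\geq1$ follower $B_{t-1}$ loses
$\ell_t/\gamma<\ell_{t-1}$. So neither gains from an earlier exit. If $B_t$
passes in stage~$t$, the others continue along the reference play of the exit
of $B_{t+1}$ in stage $t+1$, or along that of the final mixer if $t=T$. She
has no further move on this play and loses $\ell_{t+1}/\gamma\geq\ell_t$.

\emph{Case 3: neither of the above.} Let $\pi$ be the reference play of the
final mixer. On~$\pi$, follower $B_T$ loses $f=\ell_{T+1}/\gamma$. Since
Case~2 does not apply, $f<\ell_T\leq\dots\leq\ell_0$ and
$\ell_T\leq\gamma^T$. In particular, she does not gain from an exit. The word
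is not accepted, so $f\leq\frac76(c^T_2+\dots+c^T_7)$ by \eqref{eq:accept}. By
Lemma~\ref{lem:mixer}.2, follower $A_{r,T}$ therefore loses at most $c^T_r$.
Since Case~1 does not apply, an exit in stage~$s$ would cost her
$\ell_{r,s}\geq c^s_r\geq c^T_r$.
\end{proof}

\begin{corollary}
\RS{} and \FinRS{} are undecidable, already on a fixed arena. No algorithm
approximates $\val(\G)$ with an additive error smaller than $1/2$, whether or
not the leader is restricted to finite-state strategies.
\end{corollary}

\section{Few followers}

To reduce the number of followers, we store data in the weights accumulated
along the play, and use threats only to set up the right winning condition.
The main step is a result on two-player arenas. We call the two players
\emph{Simulator} and \emph{Checker}.

\begin{proposition}\label{prop:core}
From a two-counter machine, one can compute a two-player arena $\cH$ with
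weight functions $x,y_1,y_2,y_3$, taking values in $\{-3,\dots,3\}$, such
that:
\begin{enumerate}
\item If the machine does not halt, Simulator has a strategy under which every
play satisfies $\MP_{y_1}\geq0$, $\MP_{y_2}\geq0$, and
$(\MP_x\geq0\Rightarrow\MP_{y_3}\geq0)$.
\item If the machine halts, there are $\eps>0$ and a strategy of Checker under
which every play satisfies $\MP_x\geq\eps$ and $\min_j\MP_{y_j}\leq-\eps$.
\end{enumerate}
\end{proposition}

\begin{corollary}
It is undecidable whether a player in a two-player arena can enforce the
objective
$\MP_x\geq0\Rightarrow(\MP_{y_1}\geq0\wedge\MP_{y_2}\geq0\wedge\MP_{y_3}\geq0)$.
\end{corollary}

\subsection{Register games}

We first replace the two counters by one register with values in $(0,1]$. A
\emph{register game} has finitely many states, one of which, $q_0$, is
initial. Each state is a \emph{choice} of Simulator or of Checker with a
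non-empty set of successors, a \emph{scaling} with a factor
$f\in\{2,3,\frac12,\frac13\}$ and one successor, or a \emph{test} with no
successor. The \emph{refutable} configurations form the least set of pairs
$(q,u)$, with $u\in(0,1]$, that contains $(q,u)$ whenever
\begin{itemize}
\item $q$ is a test and $u<1$; or
\item $q$ is a scaling with factor $f$ and successor $q'$, and either $fu>1$
or $(q',fu)$ is refutable; or
\item $q$ is a choice of Checker and $(q',u)$ is refutable for some
successor~$q'$; or
\item $q$ is a choice of Simulator and $(q',u)$ is refutable for all
successors~$q'$.
\end{itemize}

\begin{lemma}\label{lem:register}
From a two-counter machine, one can compute a register game in which $(q_0,1)$
is refutable iff the machine halts.
\end{lemma}
\begin{proof}
For a non-empty set $S\subseteq\{2,3\}$, let $\mathit{chk}_S$ be a choice of
Simulator whose successors are a test and, for each $p\in S$, a scaling by~$p$
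that returns to $\mathit{chk}_S$. By induction on $\lfloor\log_2(1/u)\rfloor$,
the configuration $(\mathit{chk}_S,u)$ is not refutable iff $1/u$ is a
(possibly empty) product of primes from~$S$.

We encode counter values $n_1,n_2$ as $u=2^{-n_1}3^{-n_2}$ and introduce a
state for each instruction, with $q_0$ standing for the first one. The halting
instruction becomes a scaling by~2 that is its own successor, so it is
refutable for every~$u$. Now consider an instruction on the counter that
belongs to the prime~$p$, and let $p'$ be the other prime. An increment
becomes a scaling by $1/p$. A branching instruction becomes a choice of
Simulator between two claims. The claim ``zero'' leads to a choice of Checker
between the next instruction for this case and $\mathit{chk}_{\{p'\}}$. The
claim ``positive'' leads to a scaling by~$p$, followed by a choice of Checker
between the next instruction for this case and $\mathit{chk}_{\{2,3\}}$.

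A false claim is refutable, and after a true claim the state $\mathit{chk}_S$
is not. Hence the encoding of a non-halting machine configuration is refutable
iff the encoding of its successor is, and a derivation for the former contains
a shorter one for the latter. It follows that $(q_0,1)$ is refutable iff the
run is finite.
\end{proof}

\subsection{A zero-sum game with four weights}

We write the weights of an edge as $(x;y)$ with $y=(y_1,y_2,y_3)$, and the
weights accumulated so far as $(X;Y)$. The unit vectors of $\R^3$ are
$\ee_1,\ee_2,\ee_3$, the norm is the maximum norm, and vectors are compared
componentwise. The register value $u$ will be represented by
$Y\approx X\cdot\iota(u)$, where $\iota(u)=(u,0,1-u)$.

The arena $\cH$ has an initial vertex $\home$ and is assembled from fresh
copies of two gadgets.
\begin{itemize}
\item The \emph{transfer} $\Tr(d)$ has three vertices. Its entry has a single
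edge, of weight $(0;3,3,3)$, to a vertex of Simulator. There she either leaves
the gadget or takes an edge of weight $(0;d)$ to a vertex of Checker, which we
call an \emph{iteration}. Checker then either returns to her vertex or
\emph{aborts} by moving to $\home$.
\item The \emph{audit} $\Aud(i,\kappa)$, for $i,\kappa\in\{1,2\}$, consists of
$\Tr(\kappa\ee_3-\ee_i)$ followed by a \emph{drain}. This is a vertex of
Checker with a self-loop of weight $(-1;-\kappa\ee_3)$ and an edge to $\home$.
\end{itemize}
Informally, an audit checks that $\kappa Y_i+Y_3\geq\kappa X$. For each state
$q$ of the register game from Lemma~\ref{lem:register}, there is a
vertex~$[q]$.
\begin{itemize}
\item If $q$ is a choice, then $[q]$ belongs to the same player and has an
edge to $[q']$ for each successor~$q'$.
\item If $q$ is a test, then $[q]$ is the entry of $\Aud(1,2)$.
\item If $q$ is a scaling with factor $a/b$ in lowest terms and
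successor~$q'$, then $[q]$ is the entry of $\Tr((-b,a,b-a))$. After this
transfer, Checker chooses between $\Aud(2,1)$ and $\Tr(\ee_1-\ee_2)$. After
the latter, he chooses between $\Aud(1,1)$ and $[q']$.
\end{itemize}
Finally, $\home$ belongs to Checker. It has a self-loop of weight $(1;\ee_1)$
and an edge to $\Tr(\ee_1-\ee_2)$, which is followed by $\Tr(\ee_1-\ee_3)$ and
then by~$[q_0]$.

Every vector $d$ that occurs in a transfer is integral, has $\|d\|\leq3$, has
a negative entry, and has a non-negative sum of entries. The value $X$ changes
only on the self-loops at $\home$ and at the drains.

\begin{proof}[Proof of Proposition~\ref{prop:core}.1]
Let $\Delta\geq0$ be the largest value of $-X$ seen so far, and let
$m=X+\Delta$, a non-negative integer. Simulator keeps in her memory a vector
$Z\in\R^3$, initially~0, and maintains the invariant
\begin{equation}\label{eq:inv}
Z\geq0,\qquad Z_1+Z_2+Z_3\geq m,\qquad Y+2\Delta\ee_3\geq Z .
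\end{equation}
This suffices. It yields $Y_1,Y_2\geq0$ and $Y_3\geq-2\Delta$ at all times,
and if $\MP_x\geq0$, then $\Delta=o(t)$ after $t$ steps.

On entering a transfer $\Tr(d)$, Simulator picks a real number $\lambda\geq0$
with $Z+\lambda d\geq0$, as specified below. She performs
$\lfloor\lambda\rfloor$ iterations and adds $d$ to $Z$ each time. Then she
leaves and adds the remaining $(\lambda-\lfloor\lambda\rfloor)d$, which is
covered by the weight $(3,3,3)$ of the entry edge. The vector $Z$ stays
non-negative by convexity, and its sum does not decrease. So \eqref{eq:inv}
holds throughout, also if Checker aborts.

Whenever Checker takes the loop at $\home$, she adds $\ee_1$ to~$Z$. When he
leaves $\home$, she scales $Z$ down until its sum is exactly~$m$. In the next
two transfers she picks $\lambda=Z_2$ and $\lambda=Z_3$, respectively, and so
arrives at $[q_0]$ with $Z=m\cdot\iota(1)$.

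From then on, until an audit or an abort, she ensures that at each vertex
$[q]$ we have $Z=m\cdot\iota(u)$ for a configuration $(q,u)$ that is not
refutable. This holds at $[q_0]$ by Lemma~\ref{lem:register}. At a choice of
her own, she picks a successor that is not refutable, and at a choice of
Checker no successor is refutable. At a scaling with factor $f=a/b$, we have
$fu\leq1$, and $(q',fu)$ is not refutable. In the first transfer she picks
$\lambda=mu/b$, which leads to $Z=m\cdot(0,fu,1-fu)$. In the second she picks
$\lambda=mfu$, which leads to $Z=m\cdot\iota(fu)$. At a test, we have $u=1$
and thus $Z=m\ee_1$.

By inspection of these three vectors, $\kappa Z_i+Z_3\geq\kappa m$ holds
whenever an audit $\Aud(i,\kappa)$ is entered. In its transfer she picks
$\lambda=Z_i$, so that $Z_3\geq\kappa m$ at the drain. Suppose that Checker
takes the loop there. If $m\geq1$, then $m$ drops by~1, $\Delta$ is unchanged,
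and she subtracts $\kappa$ from~$Z_3$. If $m=0$, then $m$ stays~0, the value
$Y_3+2\Delta$ changes by $2-\kappa\geq0$, and she leaves $Z$ as it is. In both
cases, \eqref{eq:inv} and $Z_3\geq\kappa m$ are preserved.
\end{proof}

For the second part, Checker needs a margin that is proportional to the time
elapsed. Let $v$ be a vertex, $s\in\R^3$ and $0<\delta\leq\frac12$. We call
$(v,s)$ \emph{$\delta$-vulnerable} if the following holds for all integers
$N\geq1/\delta$. From $v$, with any accumulated weights that satisfy
\[
|X-N|\leq\delta N\quad\text{and}\quad\|Y-Ns\|\leq\delta N,
\]
Checker can force the play to reach $\home$ within $N/\delta$ steps, such that
on the way (endpoints included) $X\geq\delta N$ holds always and
$\min_jY_j\leq-\delta N$ holds at least once. The pair is \emph{vulnerable} if
it is $\delta$-vulnerable for some~$\delta$.

A $\delta$-vulnerable pair is $\delta'$-vulnerable for all $\delta'<\delta$.
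Moreover, if $(v,s)$ is $\delta$-vulnerable and $\|s'-s\|\leq\delta/2$, then
$(v,s')$ is $\delta/2$-vulnerable. Consequently, if $(v,s)$ is vulnerable for
all $s$ in a compact set, then one $\delta$ works for the whole set.

\begin{lemma}\label{lem:vuln}
Let $s\geq0$. The pair $(v,s)$ is vulnerable in each of the following cases.
\begin{enumerate}
\item All edges leaving $v$ have weight zero, and $(v',s)$ is vulnerable for
some successor~$v'$ (if $v$ belongs to Checker) or for all successors~$v'$ (if
$v$ belongs to Simulator).
\item $v$ is the entry of a transfer $\Tr(d)$ that is followed by~$v'$, and
$(v',s+\lambda d)$ is vulnerable for all $\lambda\geq0$ with
$s+\lambda d\geq0$.
\item $v$ is the entry of an audit $\Aud(i,\kappa)$, and
$\kappa s_i+s_3<\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
1.\ Take a $\delta$ that works for the relevant successors, and halve it to
allow for one more step.

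2.\ The admissible $\lambda$ form an interval $[0,\lambda^*]$, and there is an
index $j$ with $d_j\leq-1$ and $s_j+\lambda^*d_j=0$. By compactness, there is
a $\delta$ such that $(v',s+\lambda d)$ is $\delta$-vulnerable for all
$\lambda\in[0,\lambda^*]$. We show that $(v,s)$ is $\eta$-vulnerable for
sufficiently small $\eta\leq\delta/30$.

Let $N\geq1/\eta$, $|X-N|\leq\eta N$ and $\|Y-Ns\|\leq\eta N$. After the entry
edge, $\|Y-Ns\|\leq4\eta N$. Checker aborts as soon as Simulator has performed
$n^*=\lceil(\lambda^*+\delta/6)N\rceil$ iterations. If this happens, then
\[
Y_j\leq Ns_j+4\eta N+n^*d_j\leq4\eta N-\delta N/6\leq-\eta N .
\]
Otherwise she leaves after $n<(\lambda^*+\delta/6)N$ iterations. For
$\lambda=\min(n/N,\lambda^*)$, we then have
\[
\|Y-N(s+\lambda d)\|\leq4\eta N+3\cdot\delta N/6\leq\delta N,
\]
and Checker continues with his strategy for $(v',s+\lambda d)$. Inside the
gadget, $X$ is constant and at least $\eta N$. The total number of steps is at
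most $2n^*+2+N/\delta$, which is at most $N/\eta$ if $\eta$ is small enough.

3.\ In the transfer of the audit, every admissible $\lambda$ is at most $s_i$.
By~2., it therefore suffices to show that the drain is vulnerable for every
$s'\geq0$ with $s'_3<\kappa$. Choose $\theta$ with $s'_3/\kappa<\theta<1$, and
let Checker take the loop $\lceil\theta N\rceil$ times before he moves to
$\home$. If $N\geq1/\eta$ and the initial errors are at most $\eta N$, then
$X\geq(1-\theta-2\eta)N$ throughout, and $Y_3\leq(s'_3+\eta-\kappa\theta)N$ at
the end. For small $\eta$, these bounds are at least $\eta N$ and at most
$-\eta N$, respectively, and the number of steps is at most $N/\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}.2]
We first show, by induction on derivations, that $([q],\iota(u))$ is
vulnerable whenever $(q,u)$ is refutable. For choices, this is
Lemma~\ref{lem:vuln}.1. For a test with $u<1$, it follows from
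Lemma~\ref{lem:vuln}.3, because $2u+(1-u)<2$.

Let $q$ be a scaling with factor $f=a/b$ and successor~$q'$. We apply
Lemma~\ref{lem:vuln}.2 to both transfers and Lemma~\ref{lem:vuln}.1 to the
vertices of Checker that follow them. Consider any
$s=\iota(u)+\lambda(-b,a,b-a)\geq0$ with $\lambda\geq0$. Its entries sum to~1.
If $s_1>0$, then $s_2+s_3<1$, and Checker moves to $\Aud(2,1)$, where
Lemma~\ref{lem:vuln}.3 applies. If $s_1=0$, then $s=(0,fu,1-fu)$. In this case
$fu\leq1$, so $(q',fu)$ has a shorter derivation, and Checker moves to the
second transfer. Consider any $s'=s+\lambda'(\ee_1-\ee_2)\geq0$ with
$\lambda'\geq0$. If $s'_2>0$, then $s'_1+s'_3<1$, and Checker moves to
$\Aud(1,1)$. If $s'_2=0$, then $s'=\iota(fu)$, and he moves to $[q']$, where
the induction hypothesis applies.

Since the machine halts, $([q_0],\ee_1)$ is vulnerable. In the two transfers
that precede $[q_0]$, only $\lambda=0$ is admissible for $s=\ee_1$. Hence
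$(v,\ee_1)$ is $\delta$-vulnerable for some~$\delta$, where $v$ is the vertex
reached on leaving $\home$. Put $\eps=\delta^2/4$.

Checker plays in rounds. Suppose that a round starts at $\home$ at time~$t$,
so that $|X|,\|Y\|\leq3t$. He takes the loop $N=\lceil(3t+1)/\delta\rceil$
times and moves to~$v$. Now $N\geq1/\delta$, $|X-N|\leq\delta N$ and
$\|Y-N\ee_1\|\leq\delta N$, so he can use his strategy for $(v,\ee_1)$. The
play is back at $\home$ at a time
\[
t'\leq t+N+1+N/\delta\leq4N/\delta ,
\]
and the next round begins. Note that $\delta N\geq\eps t'$. At all times
$\tau$ from the visit of $v$ up to~$t'$, we thus have $X\geq\eps\tau$, and at
one of them $\min_jY_j\leq-\eps\tau$. The inequality $X\geq\eps\tau$ also
holds at time~0, and the loop at $\home$ preserves it. So it holds at all
times, and $\MP_x\geq\eps$. As there are infinitely many rounds, some $j$
satisfies $Y_j\leq-\eps\tau$ at infinitely many times~$\tau$. Hence
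$\MP_{y_j}\leq-\eps$.
\end{proof}

\subsection{From the zero-sum game to rational synthesis}

Threats can impose two kinds of conditions on the leader. If a follower has an
exit that the leader likes, he may ignore all plays that give her less than
this exit. If she has an exit that the leader dislikes, he must make sure that
staying is better for her. We now use both.

Designate one of the two players of $\cH$ as the \emph{protagonist}. Let $P$
and $D$ be disjoint non-empty sets of followers, and assign to each follower
$i\in P\cup D$ one of the four weight functions of~$\cH$, denoted by~$w_i$.
Fix a \emph{guard} in $P$ and a \emph{delegate} in~$D$. We define an arena
$\widehat{\cH}$ and the weights of the followers. The leader's weights will be
chosen later.
\begin{itemize}
\item The arena begins with a path that has one vertex for each follower. At
her vertex, she may pass or exit. If all pass, the play enters a copy
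of~$\cH$.
\item The exit of $j\in D$ leads to a terminal vertex, where $j$ receives~0
and all other followers receive~3.
\item The exit of $i\in P$ leads to a vertex of the delegate whose only edges
are two self-loops. They have weights 0 and $-1$ for~$i$, and both have
weight~3 for all other followers.
\item In the copy of $\cH$, the protagonist's vertices belong to the leader,
and all others belong to the delegate. Each edge $e$ is subdivided by a vertex
of the guard, and both halves have weight $w_i(e)$ for follower~$i$. At these
new vertices, the guard may also \emph{stop} the play by moving to a terminal
vertex~$\bot$. There the guard and the delegate receive~$-3$, and all other
followers receive~3.
\end{itemize}
A play $\pi$ of $\cH$ corresponds to a play $\hat\pi$ of $\widehat{\cH}$ in
which nobody exits or stops, and $\mu_i(\hat\pi)=\MP_{w_i}(\pi)$ for every
follower~$i$. The strategies of the leader correspond to those of the
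protagonist, and we identify them.

\begin{lemma}\label{lem:compile}
Let $\sigma$ be a strategy of the protagonist, and let $\Pi_\sigma$ be the set
of plays of $\cH$ that are consistent with it.
\begin{enumerate}
\item There is an equilibrium for $\sigma$.
\item If $\pi\in\Pi_\sigma$ and $\MP_{w_i}(\pi)\geq0$ for all followers~$i$,
then $\hat\pi$ is the outcome of an equilibrium for~$\sigma$.
\item If $i\in P$, $r\in[-1,0]$ is rational, and $\MP_{w_i}(\pi)\leq r$ for
some $\pi\in\Pi_\sigma$, then there is an equilibrium for $\sigma$ in which
$i$ exits and receives~$r$.
\item Consider the outcome of an $\eps$-equilibrium for~$\sigma$. If it has
the form $\hat\pi$, then $\MP_{w_j}(\pi)\geq-\eps$ for all $j\in D$. If it
takes the exit of $i\in P$, then $i$ receives at least
$\inf_{\pi\in\Pi_\sigma}\MP_{w_i}(\pi)-\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first three claims we apply Lemma~\ref{lem:threat}.1. No weight
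exceeds~3, so followers who receive~3 need not be considered.

1.\ Take the play in which the delegate exits. If she passes instead, the
others pass too and the guard stops at the first opportunity, which gives the
delegate~$-3$.

2.\ A follower who exits receives at most~0, and the guard receives $-3$ if
she stops. If the delegate leaves $\hat\pi$ inside the copy of~$\cH$, the next
vertex belongs to the guard, who stops.

3.\ Take the play in which $i$ exits and the delegate uses the loop of weight
$-1$ periodically, with frequency~$|r|$. If $i$ passes instead, the others
follow $\hat\pi$. She then receives $\MP_{w_i}(\pi)\leq r$, or $-3$ if she is
the guard and stops.

4.\ We apply Lemma~\ref{lem:threat}.2. Each $j\in D$ can secure~0 by exiting.
If $i\in P$ passes and never stops, she receives either~3 or $\MP_{w_i}(\pi)$
for some $\pi\in\Pi_\sigma$. So she can secure the stated infimum.
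\end{proof}

\begin{theorem}\label{thm:three}
For games with three followers, \RS{} is undecidable, and not even recursively
enumerable. This remains true if the leader's strategy is required to have an
equilibrium.
\end{theorem}
\begin{proof}
Let Simulator be the protagonist. Take $P=\{1,2\}$ with $w_1=y_1$ and
$w_2=y_2$, and $D=\{3\}$ with $w_3=x$. In the copy of~$\cH$, the leader has
the weights~$y_3$, again on both halves of each edge. On the two loops behind
the exit of $i\in P$, he has the same weights as~$i$. His other weights are~0,
and the threshold is $c=0$. By Lemma~\ref{lem:compile}.1, every strategy of
the leader has an equilibrium. We claim that the answer is yes iff the machine
does not halt.

If the machine does not halt, let the leader use the strategy from
Proposition~\ref{prop:core}.1, and consider the outcome of an equilibrium. We
apply Lemma~\ref{lem:compile}.4 with $\eps=0$. If the outcome is $\hat\pi$,
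then $\MP_x(\pi)\geq0$, so the leader receives $\MP_{y_3}(\pi)\geq0$. If it
takes the exit of $i\in P$, then $i$ receives at least~0, and so does the
leader. In the remaining cases he receives~0.

If the machine halts, let $\sigma$ be any strategy of the leader, and let
$\pi$ be its outcome in $\cH$ against the strategy from
Proposition~\ref{prop:core}.2. If $\MP_{y_i}(\pi)<0$ for some $i\in\{1,2\}$,
choose a rational $r\in[-1,0)$ with $\MP_{y_i}(\pi)\leq r$.
Lemma~\ref{lem:compile}.3 yields an equilibrium in which the leader
receives~$r$. Otherwise $\MP_{y_3}(\pi)<0$, while all followers have a
non-negative payoff on~$\hat\pi$. By Lemma~\ref{lem:compile}.2, $\hat\pi$ is
then an equilibrium outcome with a negative payoff for the leader.
\end{proof}

Exchanging the roles of the two players costs one more follower and produces a
gap.

\begin{theorem}\label{thm:four}
From a two-counter machine, one can compute a game with four followers that is
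positive if the machine halts and negative if it does not. Hence, for four
followers, $\val(\G)$ cannot be approximated with an additive error smaller
than $1/2$.
\end{theorem}
\begin{proof}
Let Checker be the protagonist. Take $D=\{1,2,3\}$ with $w_j=y_j$, and
$P=\{4\}$ with $w_4=x$. The leader has weight~1 on the loops at $\bot$ and
behind the exits of the followers in~$D$, and weight~0 elsewhere.

If the machine halts, take the strategy and the number $\eps$ from
Proposition~\ref{prop:core}.2. This strategy has an equilibrium by
Lemma~\ref{lem:compile}.1. By Lemma~\ref{lem:compile}.4, the outcome of an
$\eps/2$-equilibrium is not of the form~$\hat\pi$. Nor does it take the exit
of follower~4, where she receives at most~0. Hence the leader receives~1.

If the machine does not halt, let $\sigma$ be any strategy of the leader, and
let $\pi$ be its outcome in $\cH$ against the strategy from
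Proposition~\ref{prop:core}.1. If $\MP_x(\pi)\leq0$, apply
Lemma~\ref{lem:compile}.3 with $r=0$. Otherwise all four mean payoffs of $\pi$
are non-negative, and Lemma~\ref{lem:compile}.2 applies. In both cases we
obtain an equilibrium that gives the leader~0.
\end{proof}

Followers who own no vertex do not affect the equilibria, so our theorems
extend to all larger numbers of followers. The last two of them combine as
follows.

\begin{corollary}
For each $k\geq4$, neither \RS{} nor its complement is recursively enumerable
on games with $k$ followers.
\end{corollary}

\section{Conclusion}

Non-cooperative rational synthesis, which is decidable for $\omega$-regular
objectives, is undecidable for mean-payoff objectives. Neither approximation
nor a restriction to finite-state leaders restores decidability. The threats
that make the existence of pure equilibria easy to decide are here the source
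of the difficulty, since a leader can use them to store numbers and to impose
conditions on all continuations of a play.

We have not settled the case of two followers, which is the only number
between the algorithm of \cite{FGR20} and Theorem~\ref{thm:three}. Our
zero-sum game needs four weight functions, whereas a leader and two followers
provide only three. It also remains to be seen whether the value can be
approximated for three followers, and how far the number of followers in
Theorem~\ref{thm:finite} can be lowered.

\end{document}
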